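\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\vv}{{\bf v}}
\newcommand{\ff}{{\bf f}}
\newcommand{\eb}{{\bf e}}
\begin{document}

\title{Exact range of the asymptotic shear parameter in statistically
stationary shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations and dimensional estimates indicate that the shear parameter $S^*$
of a stationary shear flow reaches a plateau when the shear rate $S$ grows at
fixed viscosity and fixed energy injection [Schumacher, Phys. Fluids {\bf 16},
3094 (2004)]. We determine, without closure assumptions, which plateaus the
Navier--Stokes equations allow when the stirring force becomes negligible
compared with the shear. If the velocity fluctuations grow in proportion to
$S$, a limit $S^*_\infty$ is possible if and only if $S^*_\infty\ge2$,
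whatever the factor of proportionality. Every such limit is attained by
explicit time-periodic solutions, both between free-slip walls and in a
shear-periodic box. A second family shows that $S^*$ can also saturate when
the force is smooth on the scale of the box and no larger than the viscous
force on that scale. Saturation is thus established for exact solutions, and
its level is not universal. The stability of these solutions is not addressed.
\end{abstract}
\maketitle

\section{Introduction}

A uniform mean shear is the simplest source of energy that can keep a
turbulent flow alive. The resulting state is characterized by a Reynolds
number and a shear parameter \cite{ssy},
\begin{equation}
Re=\frac{v_{rms}L}{\nu},\qquad S^*=\frac{S\,v_{rms}^2}{\epsilon},
\end{equation}
where $L$ is the width of the flow, $\nu$ the viscosity and $\epsilon$ the
dissipation rate. Schumacher \cite{sch} explored the plane of these two
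numbers in simulations, varying $S$ and the power $\epsilon_{in}$ of an
additional stirring force. For $S\to\infty$ at fixed $\nu$ and
$\epsilon_{in}$, his dimensional estimates give
\begin{equation}
\frac{v_{rms}}{SL}\to c=C_3C_4^{1/3},\qquad
S^*\to S^*_\infty=\frac{1}{C_2\,c},
\label{law}
\end{equation}
and his fit of the constants $C_i$ corresponds to $S^*_\infty\approx9$. He
left open whether the plateau persists and whether the constants conceal a
dependence on $Re$.

Later simulations have refined this picture. In stationary shear-periodic
turbulence \cite{pumir}, Sekimoto, Dong and Jim\'enez \cite{sdj} found that
the large scales depend weakly on $Re$ and strongly on the shape of the box.
In the growing flow, Isaza and Collins \cite{isaza} found that the late value
of $S^*$ depends on its initial value. Rigorous theory has supplied upper
bounds on $\epsilon$ for body-forced flows \cite{df,des}, but a plateau of
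$S^*$ requires a lower bound. Solutions whose dissipation survives the
inviscid limit were constructed by Bru\`e and De Lellis \cite{bdl} and, for
long-time averages, by Cheskidov \cite{ches}; see also Ref.~\cite{cp}. Their
energy comes from the initial data or from a time-dependent force that remains
finite in the limit, and not from a mean shear. To our knowledge,
(\ref{law}) has not been derived for any solution of the shear flow problem,
and the possible values of its constants have not been determined.

We do both here for the class of stirring forces that become negligible as
$S\to\infty$. The first construction alternates two classical processes, the
Orr amplification of a Kelvin wave \cite{orr,cc} and lift-up \cite{ep}. It
switches between them by a zigzag flow of the kind used to mix scalars in
Ref.~\cite{deij}. Waves that are amplified by shear and then damped also
appear in recent work on forced blow-up \cite{leiren}. The second construction
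treats one velocity component as a passive scalar, as in Ref.~\cite{bdl}. It
uses slowly deforming Euler flows \cite{vw} and averaging along streamlines
\cite{ry}, in a pattern with open channels \cite{cs,kor}.

Section II specifies the flow, and Sec.~III derives a lower bound on $S^*$
from the stationary balances. Section IV states the two results and proves
that this bound is the only restriction on (\ref{law}). Section V treats
smooth forcing. We close with a summary and the questions that remain.

\section{Flow model}

\subsection{Equations and boundary conditions}

The box has sides $2\pi\times\pi\times2\pi$, so that $L=\pi$. The velocity is
$U(y)\eb_x+\vv$, where $\vv$ has zero volume mean, is periodic in $x$ and $z$,
and obeys
\begin{equation}
\partial_t\vv+U\partial_x\vv+U'v_y\eb_x+\vv\cdot\nabla\vv+\nabla p
=\nu\Delta\vv+F(y,t)\eb_x+\ff,\qquad\nabla\cdot\vv=0 .
\label{ns}
\end{equation}
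We treat two ways of maintaining the shear.

The {\em free-slip model} is that of Refs.~\cite{sch,se}. At $y=0$ and $\pi$
one has $v_y=\partial_yv_x=\partial_yv_z=0$, and
\begin{equation}
U=-\frac{4S}{\pi}\sum_{j=0}^{5}\frac{\cos(2j+1)y}{(2j+1)^2}.
\end{equation}
These six modes are held fixed. If $\mathcal P$ denotes their span, then $v_x$
is orthogonal to $\mathcal P$, and $F(\cdot,t)\in\mathcal P$ is the force that
keeps it so. The term $\nu U''$ is included in $F$.

In the {\em shear-periodic model} \cite{pumir,sdj} one has $U=Sy$, $F=0$ and
$\vv(x+SLt,y+L,z,t)=\vv(x,y,z,t)$.

Brackets denote the average over volume and time, with
$v_{rms}^2=\av{|\vv|^2}$ and $\epsilon=\nu\av{|\nabla\vv|^2}$. In the
free-slip model $U'$ is the orthogonal projection of the constant $S$ onto six
sine modes. Hence both models satisfy
\begin{equation}
\av{U'^2}=S\av{U'} .
\label{proj}
\end{equation}
In the free-slip model we also have $U''=(2S/\pi)\sin12y/\sin y$. Its lobes
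alternate in sign and shrink up to $y=\pi/2$, about which $U'$ is symmetric.
Thus $U'>0$ between the walls, with a simple zero at each wall.

\subsection{Stirring force}

The force $\ff$ supplies the mean power $\epsilon_{in}=\av{\ff\cdot\vv}$. We
let $S\to\infty$ with $\nu>0$ and $\epsilon_{in}\ge0$ fixed, as in series II
and III of Ref.~\cite{sch}. A family of solutions is called {\em weakly
forced} if
\begin{equation}
\frac{f_{rms}}{S\,v_{rms}}\to0,\qquad f_{rms}^2=\av{|\ff|^2}.
\label{weak}
\end{equation}
The contribution of $\ff$ to the budget of every Reynolds stress is then
negligible compared with $Sv_{rms}^2$. We do not restrict $\ff$ to the
particular low-wavenumber feedback used in Ref.~\cite{sch}.

\section{Stationary balances}

We call a solution stationary if its energy is bounded, its long-time averages
exist, and it satisfies the energy inequality
\begin{equation}
\epsilon\le P+\epsilon_{in},\qquad P=-\av{U'v_xv_y}.
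\label{energy}
\end{equation}
Weak solutions are admitted. Smooth time-periodic solutions satisfy
(\ref{energy}) with equality. With a random time origin they form a stationary
ensemble, and in the shear-periodic model random translations make this
ensemble homogeneous.

For $U=Sy$, the inequality $|v_xv_y|\le|\vv|^2/2$ gives the familiar bound
$P\le Sv_{rms}^2/2$. In the free-slip model $U'$ overshoots $S$, and one more
step is needed. The function $\phi=S(y-\pi/2)-U$ is orthogonal to
$\mathcal P$. Multiplying the $x$ component of (\ref{ns}) by $\phi$ and
averaging therefore removes $F$ and leaves
$\av{\phi'v_xv_y}=\nu\av{\phi'\partial_yv_x}-\av{\phi f_x}$. Since
$U'=S-\phi'$,
\begin{equation}
P=-S\av{v_xv_y}+\nu\av{\phi'\partial_yv_x}-\av{\phi f_x}.
\end{equation}
Parseval's identity gives
$\av{\phi'^2}=S^2[1-8\pi^{-2}\sum_{j=0}^5(2j+1)^{-2}]<S^2/25$, and the lowest
wavenumber in $\phi$ is 13. Consequently, in both models and at every Reynolds
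number,
\begin{equation}
\frac1{S^*}\le\frac12+\frac{\epsilon_{in}}{Sv_{rms}^2}
+\frac{1}{5v_{rms}}\sqrt{\frac{\nu S}{S^*}}
+\frac{Lf_{rms}}{200\,v_{rms}^2}.
\label{lower}
\end{equation}
For a weakly forced family with $v_{rms}/(SL)\to c>0$, this implies
$\liminf S^*\ge2$.

\section{Limits in the two-parameter plane}

\subsection{Behavior of $S^*$ for large $Re$}

{\bf Result 1.} {\em Take either model, fix $\nu>0$ and $\epsilon_{in}\ge0$,
and let $c>0$ and $S^*_\infty$ be finite. A weakly forced family of stationary
solutions with $v_{rms}/(SL)\to c$ and $S^*\to S^*_\infty$ exists if and only
if $S^*_\infty\ge2$. In that case there is, for every large $S$, a smooth
time-periodic solution with injection rate exactly $\epsilon_{in}$ such that}
\begin{equation}
S^*=S^*_\infty+O(Re^{-1/12}),\qquad
\frac{v_{rms}}{SL}=c+O(Re^{-1/12}),\qquad
\frac{\av{|\ff|^k}}{(S^2L)^k}=O(Re^{-1/12})
\label{res1}
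\end{equation}
{\em for each $1\le k<\infty$. Its mean profile is exactly $U$, and its
kinetic energy is constant in time up to a relative error $O(Re^{-1/12})$.}

In the notation of (\ref{law}), the only constraint is
$C_2C_3C_4^{1/3}\le1/2$. The force in Result 1 is small, but it acts on small
scales. Saturation does not require this.

{\bf Result 2.} {\em Take the shear-periodic model and fix $\nu>0$ and
$\epsilon_{in}\ge0$. For every large $S$ there is a smooth time-periodic
solution with injection rate exactly $\epsilon_{in}$ such that}
\begin{equation}
\max|\nabla^k\ff|\le M_k\,\frac{\nu\,v_{rms}}{L^{2+k}},\qquad k=0,1,2,\dots,
\label{res2}
\end{equation}
{\em with $M_k$ independent of $S$. As $S\to\infty$, one has $Re\to\infty$,
and $S^*$ tends to the finite limit (\ref{limit2}).}

The necessity of $S^*_\infty\ge2$ was shown in Sec.~III. The rest of this
section completes the proof of Result 1.

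\subsection{A corrugated wave}

Consider a velocity field directed along $(-r,1,0)$, with $r>0$. If it depends
on $z$ only, lift-up raises $r$ at the rate $U'$. If it is a Kelvin wave with
wavevector along $(1,r,0)$, the Orr mechanism lowers $r$ at the same rate.
Both states draw energy from the shear. Alternating between them therefore
holds the direction fixed while production continues. A weak spanwise flow
turns the first state into the second by folding the planes $z={\rm const}$
into steep zigzags, and it later unfolds them. The steepness is chosen so that
viscosity removes the energy produced.

We take $1/S$ as the unit of time. Then $S=1$, $\nu\to0$ and
$\epsilon_{in}=O(\nu^3)$. Fix $r_0,b_0>0$ by
\begin{equation}
r_0+\frac1{r_0}=S^*_\infty,\qquad
\tfrac12b_0^2(1+r_0^2)\av{U'}=c^2L^2,
\label{r0}
\end{equation}
and put
\begin{equation}
N=\lfloor\nu^{-1/12}\rfloor,\qquad\delta=\frac1N,\qquad n=N^5,\qquad
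\mu=\lambda N\frac{\sqrt{2r_0}}{1+r_0^2}.
\end{equation}
Thus $\nu N^2n^2=1+O(\delta)$. The number $\lambda\in[1/2,2]$ is chosen last,
and all estimates are uniform in $\lambda$. The period will be $2\delta$. In
cycle number $j$ we use the local time
$t'=t+r_0-2j\delta\in[-\delta,\delta]$.

Three smooth functions are needed.
\begin{itemize}
\item $s(\eta)$ is a rounded triangular wave. It is odd and $2\pi$-periodic,
with $s(\pi-\eta)=s(\eta)$ and $s(\eta)=\eta$ for $|\eta|\le\pi/2-\delta$.
Moreover $|s'|\le1$ and $s''=O(N)$.
\item $m(t')\in[0,1]$ is a switch. It equals 1 for
$|t'|\le\delta/2-2\delta^2$ and 0 for $|t'|\ge\delta/2-\delta^2$, with
$m'=O(N^2)$ and $m''=O(N^4)$.
\item $g(y)$ is an envelope. In the shear-periodic model $g=1$. In the
free-slip model it is $\sqrt{U'}$ times a cutoff that vanishes within $\delta$
of the walls and equals 1 beyond $2\delta$. Then $gg'=O(1)$ and
$g^{(k)}=O(N^{k-1/2})$ for $k\ge1$.
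\end{itemize}
Define
\begin{gather}
b=b_0g,\qquad h=\frac{\delta}{\pi}\,s\Big(\frac{\pi t'}{\delta}\Big),\qquad
r=r_0-U'h,\nonumber\\
\eta=n(x-Ut'+r_0y),\qquad\theta=nz-\mu\,g\,m\,s(\eta).
\end{gather}
From now on $s$ stands for $s(\eta)$. The solution is
\begin{align}
\vv&=b\cos\theta\,(-r,1,0)+w\,\eb_z,&
nw&=\mu gm's+\mu g'ms\,b\cos\theta-b'\sin\theta,
\label{wave}\\
p&=-\frac{b^2}{2}+\frac{2b_0g^2m\,s'\sin\theta}{(1+r_0^2)\mu n},&
F&=-\tfrac12r_0b_0^2U'',
\label{press}
\end{align}
and $\ff$ is defined by (\ref{ns}).

These fields are smooth and periodic in time, because $m$ vanishes near the
ends of each cycle. The average of $\vv$ over every plane $y={\rm const}$ is
zero. In the free-slip model $\vv$ vanishes near the walls and
$F\in\mathcal P$. In the shear-periodic model $F=0$, and the shift
$(x,y)\to(x+\pi t,y+\pi)$ changes $\eta$ by $2\pi jN^4$. All boundary
conditions and constraints on the mean are therefore met.

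Let $E=-r\partial_x+\partial_y$ and
$\mathcal D=\partial_t+U\partial_x+\vv\cdot\nabla$. On the support of $m$ we
have $h=t'$, so that $\nabla\eta=n(1,r,0)$ and $E\eta=\mathcal D\eta=0$ there.
It follows that $E\theta=-\mu g'ms$ everywhere. Substitution now gives the
exact relations
\begin{equation}
\nabla\cdot\vv=E(b\cos\theta)+\partial_zw=0,\qquad
\mathcal D\theta=-b'\sin\theta,\qquad
\mathcal Dv_y=bb'(\cos^2\theta+\sin^2\theta)=bb'.
\label{exact}
\end{equation}

\subsection{Size of the force}

Let $B$ be the set where $y$ is within $2\delta$ of a wall, or $|t'|$ is
within $2\delta^2$ of $\delta/2$, or $\eta$ is within $\delta$ of $\pi/2$
modulo $\pi$. It occupies a fraction $O(\delta)$ of space and time. Outside
$B$,
\begin{equation}
g^2=U',\qquad s'^2=1,\qquad s''=m''=0,\qquad m^2=m,\qquad 1+h'=2m .
\end{equation}
We write $\simeq$ for equality up to an error that is $O(1)$ on $B$ and
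$O(\delta)$ elsewhere. The mean of any power $k\ge1$ of such an error is
$O(\delta)$.

{\em Inertial terms.} Since $v_x=-rv_y$, Eq.~(\ref{exact}) gives
\[
\mathcal Dv_x+U'v_y=-r\,bb'+(1+h')U'b\cos\theta+U''h\,b^2\cos^2\theta ,
\]
where $h=O(\delta)$. The component $w$ is a function of $y,t,\eta,\theta$, so
$\mathcal Dw$ follows from $\mathcal Dy=b\cos\theta$, $\mathcal D\eta=0$ and
(\ref{exact}). Its largest term is $\mu gm''s/n$, which is bounded and
supported in $B$. All other terms are $O(N^{-3/2})$. Hence
\begin{equation}
\mathcal D\vv+U'v_y\eb_x\simeq bb'\,(-r_0,1,0)+2mU'b\cos\theta\;\eb_x .
\label{t1}
\end{equation}

{\em Viscous term.} We have $\nabla\theta=-\mu ngms'\,(1,r,0)+O(n)$ and
$\Delta\theta=O(\mu n^2|s''|+n^2)$. Therefore
\begin{equation}
\nu|\nabla\theta|^2\simeq\frac{2\lambda^2r_0}{1+r_0^2}\,mU',\qquad
\nu\Delta\theta\simeq0 .
\label{gradtheta}
\end{equation}
Derivatives that fall on $b$ or $r$ contribute $O(\delta)$ to
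$\sqrt\nu\,\nabla\vv$ and to $\nu\Delta\vv$. The component $w$ is
$O(N^{-2})$, and each of its first two spatial derivatives costs at most a
factor $O(Nn)=O(\nu^{-1/2})$. Thus
\begin{equation}
-\nu\Delta\vv\simeq\frac{2\lambda^2r_0}{1+r_0^2}\,mU'b\cos\theta\,(-r_0,1,0).
\label{t2}
\end{equation}

{\em Pressure and shear forcing.} In the second term of $p$, the leading
contribution comes from differentiating $\sin\theta$. The others are
$O(\delta+\delta|s''|)$. Since $F\simeq-r_0bb'$,
\begin{equation}
\nabla p-F\eb_x\simeq-bb'\,(-r_0,1,0)
-\frac{2}{1+r_0^2}\,mU'b\cos\theta\,(1,r_0,0).
\label{t3}
\end{equation}

The force $\ff$ is the sum of the left sides of (\ref{t1}), (\ref{t2}) and
(\ref{t3}). Because $(1+r_0^2)\eb_x+r_0(-r_0,1,0)-(1,r_0,0)=0$, we obtain
\begin{equation}
\ff\simeq(\lambda^2-1)\frac{2r_0}{1+r_0^2}\,mU'b\cos\theta\,(-r_0,1,0).
\label{resid}
\end{equation}

\subsection{Operating point}

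The averages of $\cos^2\theta$ and $\sin^2\theta$ over $z$ equal $1/2$, and
$\av m=1/2+O(\delta)$. Equations (\ref{wave}) and (\ref{gradtheta}) then give,
up to errors $O(\delta)$,
\begin{equation}
v_{rms}^2=\tfrac12b_0^2(1+r_0^2)\av{U'},\qquad
P=\tfrac12b_0^2r_0\av{U'^2},\qquad
\epsilon=\tfrac12\lambda^2b_0^2r_0\av{U'^2}.
\label{averages}
\end{equation}
The first formula holds for the volume average at each instant. The injected
power $\av{\ff\cdot\vv}=\epsilon-P$ is continuous in $\lambda$. By the
intermediate value theorem it equals the prescribed $\epsilon_{in}$ for some
$\lambda=1+O(\delta)$. With this choice (\ref{resid}) becomes $\ff\simeq0$, so
$\av{|\ff|^k}=O(\delta)$. In the free-slip model the projection of $f_x$ onto
$\mathcal P$ may be moved into $F$, which affects neither this estimate nor
the power.

Finally, (\ref{proj}), (\ref{r0}) and (\ref{averages}) give
$v_{rms}=cL+O(\delta)$ and
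\begin{equation}
S^*=r_0+\frac1{r_0}+O(\delta).
\end{equation}
Since $\delta$ is of order $Re^{-1/12}$, Result 1 is proved.

\section{Saturation under smooth forcing}

Result 2 rests on a lattice of strong vortices whose axes are horizontal and
oblique to the mean flow. The shear deforms the lattice periodically. During
part of each period, channels open between the vortices and carry fluid across
the mean gradient, which creates streaks. When the channels close, streaks of
opposite sign come to lie on the same streamline and viscosity erases them.
The main task of the force is to stop the viscous spreading of the cores. The
auxiliary notation of Sec.~IV is not used below.

\subsection{Reduction to a plane flow}

Let $\xi=(x+z)/\sqrt2$ and $\eb=(1,0,-1)/\sqrt2$. We consider fields that
depend on $X=(\xi,y)$ and $t$ only. They have period $\ell=\sqrt2\pi/j_1$ in
$\xi$ and are shear-periodic over the height $\pi/j_2$, with integers
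$j_1,j_2$. The aspect ratio $\beta=j_1/(\sqrt2j_2)$ will be fixed slightly
below 1.

We take $\ell$ and $\sqrt2/S$ as units, so that $S=\sqrt2$, $\nu\to0$ and
$\epsilon_{in}=O(\nu^3)$. Identifying $X$ with $\xi+iy$, the fields live on the
torus with periods $1$ and $\tau=\beta(t+i)$. This torus recurs after the time
$T=1/\beta$. Put $D=\partial_t+y\partial_\xi$ and
\begin{equation}
\vv=a\,(\nabla^\perp\psi^a+\zeta^a\,\eb),\qquad
\nabla^\perp=(\partial_y,-\partial_\xi),\qquad
-\Delta\psi^a=q^a-1/\beta ,
\end{equation}
where $a$ is a large amplitude and the superscript marks dependence on $a$.
With no force along $\eb$, Eq.~(\ref{ns}) is equivalent to
\begin{align}
Dq^a+a\nabla^\perp\psi^a\cdot\nabla q^a&=\nu\Delta q^a+a^{-1}{\rm curl}\,\ff,
\label{vort}\\
D\zeta^a+a\nabla^\perp\psi^a\cdot\nabla\zeta^a&=\nu\Delta\zeta^a
+\partial_\xi\psi^a .
\label{streak}
\end{align}
Here $\ff$ is solenoidal with zero mean, so its curl determines it. We have
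$\psi^a=G*q^a$, where the Green function of the torus is \cite{lw}
\begin{equation}
G=-\frac1{2\pi}\ln|\vartheta_1(X|\tau)|+\frac{y^2}{2\beta}+{\rm const}.
\label{green}
\end{equation}
The Jacobi functions $\vartheta_j$ are normalized so that the zeros of
$\vartheta_1$ are the lattice points.

\subsection{The vortex lattice}

{\em For each small $\rho>0$ there are $T$-periodic functions $q^a\ge0$,
$a_0\le a\le\infty$, that are smooth in $(X,t,1/a)$, even in $X$, of unit
integral and supported in $|X|\le3\rho$, and that satisfy}
\begin{equation}
Dq^a+a\nabla^\perp\psi^a\cdot\nabla q^a=O(1/a)\quad
\mbox{\em in every $C^k$.}
\label{euler}
\end{equation}

To prove this, take a smooth nonincreasing function $\Omega$ on $[0,\infty)$
with unit integral, constant on $[0,\pi]$ and zero beyond $4\pi$. Put
$\Gamma=-(2\pi)^{-1}\ln|X|$, $Q_0=\Omega(\pi|X|^2)$ and $H_0=\Gamma*Q_0$. The
function $H_0$ is radial and strictly decreasing. Let $H$ be an even function
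on the disc $|X|\le4$ that is $C^2$-close to $H_0$. Define $A_H(X)$ as the
area of $\{H>H(X)\}$, and set $Q[H]=\Omega(A_H)$.

This function is a rearrangement of $Q_0$ and is constant on the level curves
of $H$. It varies only in $1/2<|X|<3$, where those curves are regular graphs
over circles. It is built from $H$ by inversion, integration and composition.
Hence $Q$ is continuous in $C^k$ and is $j$ times continuously differentiable
from $C^{k+j}$ to $C^k$. Its derivative in the direction $\hat H$ is $dQ/dH$
times the deviation of $\hat H$ from its streamline average. Streamline
averages are always weighted by travel time.

We solve
\begin{equation}
H=(\Gamma+K)*Q[H]+Z/a,\qquad
K(X,t)=(G-\Gamma)(\rho X)-(G-\Gamma)(0),
\label{fix}
\end{equation}
where $Z(X,t)$ is smooth, even and $T$-periodic, and is specified below. The
kernel $K$ is $O(\rho^2)$ in every $C^k$. Convolution with $\Gamma$ gains a
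derivative. The right side of (\ref{fix}) is therefore a $C^1$ map on $C^k$
for each $k\ge2$, and its derivative is compact.

At $\rho=0$, $a=\infty$, the solution is $H_0$, and we claim that the
linearized equation has no nonzero even solution. Its radial part must vanish,
by the form of the derivative of $Q$. An angular harmonic of order $j\ge1$
satisfies
\begin{equation}
\hat H_j(R)=\frac1{2j}\int_1^2
\left(\frac{\min(R,R')}{\max(R,R')}\right)^{j}
\frac{Q_0'(R')}{H_0'(R')}\,\hat H_j(R')\,R'\,dR'.
\end{equation}
The kernel is nonnegative. For $j=1$, translation invariance shows that
$|H_0'|$ is a solution. For $j\ge2$ the kernel is at most half as large. The
maximum of $|\hat H_j/H_0'|$ on $[1,2]$ is then at most half of itself, so
$\hat H_j=0$. Odd $j$ are excluded by symmetry, and the claim follows.

The implicit function theorem now gives a unique solution near $H_0$, for
small $\rho$ and then large $a$. It is $T$-periodic by uniqueness. Iterating
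(\ref{fix}) shows that it is smooth in $X$. Its successive derivatives in $t$
and $1/a$ solve equations with the same invertible linear operator, so it is
smooth in these variables too. We set $q^a(X)=\rho^{-2}Q[H](X/\rho)$.

The function $q^\infty$ does not depend on $Z$. Let $A$ be the area enclosed
by its streamline through $X$. The set $\{A<A_0\}$ has area $A_0$ at all
times, so $\partial_tA$ has zero streamline average. We can therefore
integrate $\partial_tA+\nabla^\perp\chi\cdot\nabla A=0$ along each streamline
of the annulus, normalizing $\chi$ to zero average. After a cutoff away from
the region where $q^\infty$ varies, $\chi$ is smooth, even and $T$-periodic,
and $\partial_tq^\infty+\nabla^\perp\chi\cdot\nabla q^\infty=0$.

Choose $Z(X/\rho,t)=y^2/2-\chi(X,t)$. By (\ref{fix}), the stream function
$a\psi^a+y^2/2$ equals $aH(X/\rho)+\chi$ in the core, up to a function of
time. The left side of (\ref{euler}) thus equals
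$\partial_tq^a+\nabla^\perp\chi\cdot\nabla q^a$. This is smooth in $1/a$ and
vanishes at $a=\infty$, which proves (\ref{euler}).

\subsection{Opening and closing of channels}

Write $\psi=\psi^\infty$, $c_1(t)=\psi(\tau/2)$ and $c_2(t)=\psi(1/2)$.

{\em For $\beta<1$ close to 1 and then $\rho$ small, there is a nonempty open
set $W$, with closure in $(-T/2,T/2)$, that has the following properties.
(i) At the other times of the period, no regular streamline has a net
displacement in $y$. (ii) For $t\in W$ one has $c_2<c_1$, and each streamline
with $\psi>c_1$ or $\psi<c_2$ is invariant under $X\to-X$. The region
$c_2<\psi<c_1$ consists of two channels that are exchanged by this map. Their
streamlines are regular and have net displacements $\pm\tau$. (iii) On
$\partial W$ one has $c_1=c_2$.}

Consider first the square lattice $\tau=i$. The derivative $\partial_\xi G$ is
harmonic in $0<\xi<1/2$. It vanishes on the edges of this strip, except at the
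pole, where it behaves like $-\xi/(2\pi|X|^2)$. The maximum principle gives
$\partial_\xi G<0$ in the strip, and Hopf's lemma gives
$\partial_\xi^2G\ne0$ on its edges. The same holds in $y$. So the critical
points of $G$ are the saddles $1/2$ and $i/2$ and the minimum $(1+i)/2$, and
all are nondegenerate.

As $\rho\to0$, $\psi$ tends to $G$ in $C^2$ away from the origin. In a
punctured disc of radius independent of $\rho$ we have $X\cdot\nabla\psi<0$.
For $|X|\le4\rho$ this holds because $H$ is even and $C^2$-close to $H_0$. For
$|X|\ge4\rho$ the kernel $\Gamma$ contributes at most a negative constant,
and $G-\Gamma$ contributes $O(|X|)$.

Hence there is a small $s_0>0$ with the following property. If $|\beta t|$,
$1-\beta$ and $\rho$ are at most $s_0$, then $\psi$ has exactly four critical
points, all nondegenerate: a maximum at 0, saddles at $1/2$ and $\tau/2$, and
a minimum. It also decreases along the segments from 0 to the two saddles.

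By Morse theory, a level above or below both saddles is then a single
contractible curve, which is symmetric because $\psi$ is even. A level between
the saddles consists of two curves that bound an annulus of higher values.
This annulus contains the straight closed loop through 0 and the higher
saddle. The displacements of the two curves are thus $\pm\tau$ if $c_1>c_2$,
and $\pm1$ if $c_1<c_2$. The map $X\to-X$ reverses displacements, so it
exchanges the curves. We set $W=\{t:|\beta t|<s_0,\ c_1>c_2\}$, and (ii)
follows.

For real $\xi$, Eq.~(\ref{green}) shows that $e^{-2\pi G}$ at $1/2+\xi$ and at
$\tau/2+\xi$ equals $|\vartheta_2(\xi|\tau)|$ and $|\vartheta_4(\xi|\tau)|$,
up to a common factor. With $\kappa=e^{-\pi\beta}$, Jacobi's product formulas
give
\begin{equation}
\frac{\max_\xi|\vartheta_2(\xi|\tau)|}{\min_\xi|\vartheta_4(\xi|\tau)|}
\le2\kappa^{1/4}\prod_{j\ge1}
\left(\frac{1+\kappa^{2j}}{1-\kappa^{2j-1}}\right)^2
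=\frac{\vartheta_2(0|i\beta)}{\vartheta_4(0|i\beta)} .
\label{theta}
\end{equation}
The inequality is strict unless $e^{i\pi\tau}$ is real. The right side
decreases strictly with $\beta$ and equals 1 at $\beta=1$. By continuity, for
$\beta$ near 1, small $\rho$ and $s_0\le|\beta t|\le1/2$, the minimum of
$\psi$ on $y=0$ exceeds its maximum on $y=\beta/2$. No streamline then meets
both lines, and $c_1<c_2$. This completes (i) and (iii). At $t=0$ and
$\beta<1$ the right side of (\ref{theta}) exceeds 1, so $G(\tau/2)>G(1/2)$.
Thus $0\in W$ for small $\rho$. We now fix $\beta$ and $\rho$.

\subsection{The streaks}

For $t\in W$, label the streamline through $X$ by the area fraction
$I\in(0,1)$ of the set $\{\psi>\psi(X)\}$. The channels correspond to
\[
\mathcal O=\{(I,t):\ t\in W,\ I_1(t)<I<I_2(t)\},
\]
where $I_1$ and $I_2$ are the labels of the separatrices. They are smooth on
$W$, by the Morse lemma, and they coincide on $\partial W$. On the two
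streamlines with label $I$ the average of $\partial_\xi\psi$ is $\pm V(I,t)$,
where $V>0$ is $\beta$ divided by the period of the streamline. We abbreviate
$[\,\cdot\,]=T^{-1}\iint_{\mathcal O}\cdot\;dI\,dt$ and define
\begin{equation}
Y_0(I,t)=\int_{t_0}^{t}V(I,t_1)\,dt_1 ,
\label{Y0}
\end{equation}
where $t_0$ is the last time before $t$ at which the label $I$ entered the
channels.

By the Poincar\'e inequality, the period map of (\ref{streak}) is a
contraction on functions of zero mean. Let $\zeta^a$ be its unique periodic
solution of zero mean, which is smooth and odd in $X$. We show that
\begin{equation}
\lim_{\nu\to0}\lim_{a\to\infty}\av{(\zeta^a)^2}=[Y_0^2],\qquad
\lim_{\nu\to0}\lim_{a\to\infty}\nu\av{|\nabla\zeta^a|^2}=[VY_0]>0 .
\label{double}
\end{equation}

{\em The limit $a\to\infty$.} The identity
$\nu\av{|\nabla\zeta^a|^2}=\av{\zeta^a\partial_\xi\psi^a}$ bounds $\zeta^a$ in
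$L^2_tH^1_X$ uniformly in $a$. Let $\zeta$ be a weak limit. Dividing
(\ref{streak}) by $a$ shows that $\zeta$ is constant on almost every regular
streamline. For $t\notin W$, property (i) and the coarea formula give
$\int\zeta\,\partial_\xi\psi\,dX=0$. For $t\in W$, oddness and (ii) force
$\zeta=0$ outside the channels. Inside them $\zeta=\pm Y(I,t)$, with the same
signs as for $V$.

Test (\ref{streak}) with functions of $\psi^a$ and $t$ that are supported
inside a channel. The term proportional to $a$ drops out exactly, and we can
pass to the limit. The quantity $DI$ has zero streamline average, because it
is even and the area of $\{I<{\rm const}\}$ does not change. We obtain
\begin{equation}
\partial_tY=\nu\,\partial_I(\mathcal K\,\partial_IY)+V
\quad\mbox{in }\mathcal O,
\label{avg}
\end{equation}
where $\mathcal K$ is the streamline average of $|\nabla I|^2$. In particular
$Y$ is smooth in $\mathcal O$. The streamline period diverges only
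logarithmically at the saddle levels, so $[\mathcal K]<\infty$.

Energy estimates for (\ref{avg}) produce no boundary terms, as we now check.
The circulation along a channel streamline is bounded above and below.
Regarded as a function of $\psi$, $Y$ therefore satisfies
$\iint(\partial_\psi Y)^2d\psi\,dt<\infty$. It vanishes at $\psi=c_1$ and
$c_2$, because $\zeta\in H^1$ vanishes beyond the separatrices. In a layer of
width $d$ at either level we thus have
$Y^2\le d\int_{\rm layer}(\partial_\psi Y)^2d\psi$. A cutoff across this layer
produces errors of order $\iint_{\rm layer}(\partial_\psi Y)^2$, which vanish
as $d\to0$. Furthermore,
\[
\int Y^2dI\le(c_1-c_2)\int(\partial_\psi Y)^2d\psi ,
\]
and by (iii) the factor $c_1-c_2$ is at most a constant times the distance
from $t$ to $\partial W$. So $\int Y^2dI\to0$ along a sequence of times
approaching either end of any interval of $W$.

We may thus test (\ref{avg}) with $Y$, with its negative part, and with the
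positive part of $Y-(t+T/2)\sup V$. This gives
\begin{equation}
\nu[\mathcal K(\partial_IY)^2]=[VY],\qquad 0\le Y\le T\sup V,\qquad
\partial_tY^2\le2\nu\,\partial_I(\mathcal KY\partial_IY)+2VY .
\label{est}
\end{equation}
The last inequality holds in the sense of distributions on $(0,1)\times W$,
with $Y$ extended by zero. The same argument applied to a difference shows
that $Y$ is unique. Moreover,
\[
\lim_{a\to\infty}\nu\av{|\nabla\zeta^a|^2}=\av{\zeta\,\partial_\xi\psi}=[VY]
=\nu[\mathcal K(\partial_IY)^2].
\]
The last expression is the part of $\nu\av{|\nabla\zeta|^2}$ that comes from
$t\in W$. By weak lower semicontinuity, $\zeta$ vanishes for $t\notin W$ and
the convergence is strong. Hence $\av{(\zeta^a)^2}\to[Y^2]$.

{\em The limit $\nu\to0$.} Let $\bar Y$ and $\Xi\ge\bar Y^2$ be weak limits of
the bounded functions $Y$ and $Y^2$. By (\ref{est}) and the Cauchy--Schwarz
inequality, $\nu[\mathcal K|\partial_IY|]=O(\nu^{1/2})$. Consequently
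\[
\partial_t\bar Y=V\ \mbox{ in }\mathcal O,\qquad
\partial_t\Xi\le2V\bar Y\ \mbox{ in }(0,1)\times W,\qquad
\Xi=0\ \mbox{ outside }\mathcal O .
\]
Discard the critical values of $I_1$ and $I_2$, and their countably many
values at the ends of the intervals of $W$. By Sard's theorem these form a
null set. For every other label $I$, each entry time $t_0$ lies in $W$ and is
preceded by an interval of times outside $\mathcal O$. Since $\Xi$ cannot jump
upward, both $\Xi$ and $\bar Y$ start from zero at $t_0$, for almost every
$I$. Integration gives $\bar Y=Y_0$ and $\Xi\le Y_0^2$. Thus $\Xi=Y_0^2$, and
(\ref{double}) follows.

\subsection{Operating point}

For each small $\nu$, choose $a\ge1/\nu$ so large that the inner limits in
(\ref{double}) are attained to within $\nu$. Then $v_{rms}$ is of order $a$,
and $Re\to\infty$. By (\ref{vort}) and (\ref{euler}), the force is $O(\nu a)$
in every $C^k$, and its power is $O(\nu a^2)$.

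To adjust this power, replace $\zeta^a$ by $(1-\lambda)\zeta^a$. This adds the
smooth force $-\lambda a\,\partial_\xi\psi^a\,\eb$, whose power is
$-\lambda(1-\lambda)a^2([VY_0]+o(1))$. Some $\lambda=O(\nu)$ therefore makes
the total power equal to $\epsilon_{in}$. The force is still $O(\nu a)$, which
is (\ref{res2}). The plane flow dissipates only $O(\nu a^2)$, so
\begin{equation}
S^*\to\sqrt2\;\frac{\av{|\nabla\psi|^2}+[Y_0^2]}{[VY_0]}<\infty .
\label{limit2}
\end{equation}
This proves Result 2.

The limit again depends on the solution. As $\rho\to0$ the channels stay away
from the core, so $[VY_0]$ remains bounded, while $\av{|\nabla\psi|^2}$
diverges. Arbitrarily high plateaus therefore occur under smooth forcing.

\section{Summary and outlook}

The asymptotic law (\ref{law}), proposed in Ref.~\cite{sch} on dimensional
grounds, is realized by exact solutions in the geometry of that study and in
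the shear-periodic box. For weakly forced flows its constants fill exactly the
range $c>0$, $S^*_\infty\ge2$. No argument that applies to all such flows can
improve the bound 2 or single out the fitted value near 9.

Result 2 shows that a plateau needs neither small-scale forcing nor the scaling
$\epsilon\sim v_{rms}^3/L$ from which it was first inferred. For that family
$v_{rms}/(SL)\to\infty$, and hence $\epsilon L/v_{rms}^3\to0$. Both families
also satisfy $S^*Re^{-1/2}\to0$, the criterion for local isotropy of
Refs.~\cite{ssy,sch}. Yet derivatives along $z$ carry a vanishing share of the
dissipation in the first family, and derivatives along $\eb$ carry none in the
second. The criterion is therefore not sufficient for all stationary
solutions.

These are existence results with specially chosen forces. In the first family
the energy resides at scales that shrink as $Re$ grows. In the second, our
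proof does not say how large the amplitude must be. We have not shown that
either family is stable, or that the turbulent state selected by a given
forcing scheme has a plateau. A theory of the observed value must use such a
selection, for example through stability or weak noise. It would also be of
interest to know whether smooth forces obeying (\ref{res2}) can reach the
whole range down to $S^*_\infty=2$.

\end{document}
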